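\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\maj}{maj}

\title{Irreducibility and freeness in $\Z^{d}$ symbolic systems:\\ a short proof of Hochman's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of Hochman's theorem that for every $d\geq2$ some strongly irreducible $\Z^{d}$ subshift has no periodic points. Our example has gap $1$ and the shift action on it is free, which answers a question of Hochman.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main result}

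Strong irreducibility is one of the most restrictive mixing conditions in multidimensional symbolic dynamics, and one would like to know how much of the one-dimensional theory it recovers. Let $A$ be a finite alphabet and $X\subseteq A^{\Z^{d}}$ a subshift, that is, a closed shift-invariant set. Then $X$ is \textbf{strongly irreducible (SI) with gap $g$} if, whenever $x,y\in X$ and $E,F\subseteq\Z^{d}$ are at distance greater than $g$, some $z\in X$ agrees with $x$ on $E$ and with $y$ on $F$. A \textbf{periodic point} is a point whose orbit is finite. We call $X$ \textbf{free} if none of its points is fixed by a non-zero shift. In particular, a free subshift has no periodic points.

Periodic points are dense in every SI subshift over $\Z$, by an argument of Bertrand \cite{Bertrand} and of Weiss (see \cite{CC}). They are also dense in every SI shift of finite type over $\Z^{2}$, by work of Lightwood \cite{Lightwood}. The question of what happens for general SI subshifts was raised by Ceccherini-Silberstein and Coornaert \cite{CC} and settled by Hochman.

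\begin{thm}[Hochman \cite{Hochman}]\label{thm:hochman}
In every dimension $d\geq2$, some non-empty strongly irreducible $\Z^{d}$ subshift contains no periodic point.
\end{thm}

Salo \cite{Salo} has since used this result to find an SI subshift whose automorphism group is not residually finite. The only proof we know of is the original one, an intricate construction in plane geometry. The resulting subshift has gap $10$ and is not free, and Hochman asked whether a free example exists over $\Z^2$ \cite[Problem 7.1]{Hochman}. We give a much shorter proof of Theorem \ref{thm:hochman}, which also answers this question.

\begin{thm}\label{thm:main}
In every dimension $d\geq2$, some non-empty $\Z^{d}$ subshift is free and strongly irreducible with gap $1$.
\end{thm}

The proof is self-contained and treats all $d\geq 2$ at once.

\subsection{Discussion}

To show that $x$ is not fixed by the shift $v$ it is enough to exhibit a \emph{witness}, that is, a pair of sites $(a,a+v)$ with $x_{a}\neq x_{a+v}$. For this to pass to the orbit closure, the witnesses for each $v$ must occur with bounded gaps. This is the usual route to free subshifts (see \cite{GJS,ABT}). Gluing $x|_{E}$ to $y|_{F}$ destroys some witnesses. A lost witness can be replaced by any translate with an end in $G=\Z^{d}\setminus(E\cup F)$, since the symbols there are ours to choose. But one site can serve only boundedly many witnesses, and there are infinitely many vectors $v$. The difficulty is to prevent congestion, however many gluings are performed.

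We take the general plan from \cite{Hochman}. A configuration belongs to the subshift if it admits a multiscale \emph{certificate}, which is not recorded in its symbols. Witnesses are attached to separated, relatively dense sets of sites. Each witness has a thin connected region reserved for it, along which it can slide until it meets $G$. Regions with different orientations may cross, and bounded overlaps are absorbed by the alphabet.

In \cite{Hochman} a witness slides along a path that avoids the obstacles of all smaller scales simultaneously. The proof there needs an existence theorem for such paths, a combinatorial game to handle residue classes, a reduction to simply connected $F$, and a case analysis comparing each scale with the diameter of $F$. None of these is needed here.

\subsection{Ideas from the construction}

We make two main changes to this plan.
\begin{enumerate}
\item A witness reaches its position \emph{one scale at a time}. At each scale it reserves a horizontal or vertical slice of the cube around it and moves to a point of that slice. The only constraint is that nearby witnesses at the same scale keep their parallel slices apart. This bounds the congestion at the next scale by a constant, whatever it was before.
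\item The partition $E,F,G$ is \emph{coarse-grained} by a majority rule, giving a partition $E_{k},F_{k},G_{k}$ at each scale. Witnesses in $E_{k}$ or $F_{k}$ can keep their old slices, while those in $G_{k}$ have so many usable slices that a greedy choice succeeds.
\end{enumerate}
Majority rules are familiar from block-spin renormalization, and the use of crossing horizontal and vertical lines from percolation, but we need no results from either subject.

\subsection{Standing notation}

Fix $d\geq2$. Elements of $\Z^{d}$ are \textbf{sites}. All distances are measured in the supremum norm $\|\cdot\|$, and the distance to the empty set is infinite. A \textbf{cube of side $s$} is a translate of $[0,s]^{d}\subseteq\mathbb{R}^{d}$.

\subsection{Organization of the paper}

Section \ref{sec:lemmas} contains two lemmas about a single scale. We define the subshift in Section \ref{sec:construction} and prove that it is non-empty and strongly irreducible in Section \ref{sec:SI}. Section \ref{sec:remarks} collects some remarks.

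\section{Slices and nets (two combinatorial lemmas)}\label{sec:lemmas}

\subsection{Slices and majorities}

Let $r\geq1$ be an integer and $Q=\{-r,\ldots,r\}^{d}$. An \textbf{$r$-slice} in \textbf{direction} $i\in\{1,2\}$ is a set of the form
\[
S=\{u\in Q\mid u_{i}=h\},\qquad h\in\{-r,\ldots,r\}.
\]
There are $2r+1$ slices in each of the two directions, and slices in the same direction are called \textbf{parallel}. Every slice is connected in the nearest-neighbor graph, and any two non-parallel slices intersect.

For $E\subseteq\Z^{d}$, let $\maj_{r}(E)$ be the set of sites $a$ such that, in each of the two directions, more than half of the $r$-slices $S$ satisfy $a+S\subseteq E$.

\begin{lem}\label{lem:majority}
Suppose that $\dist(E,F)>1$. Put $E'=\maj_{r}(E)$ and $F'=\maj_{r}(F)$, and let $G$ and $G'$ be the complements of $E\cup F$ and $E'\cup F'$ in $\Z^d$. Then
\begin{enumerate}
\item[(1)] $\dist(E',F')>r$.
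\item[(2)] If $a\in E'$ and $S$ is an $r$-slice, then $a+S$ either meets $G$ or is contained in $E$. The same holds with $F',F$ in place of $E',E$.
\item[(3)] If $a\in G'$, then there are more than $r$ parallel $r$-slices $S$ such that $a+S$ meets $G$.
\end{enumerate}
\end{lem}

\begin{proof}
By connectedness, a translate of a slice that misses $G$ is contained in $E$ or in $F$.

(1) Suppose that $a\in E'$, $b\in F'$ and $\|a-b\|\leq r$. The box $R=(a+Q)\cap(b+Q)$ has at least $r+1$ sites along each side. So more than half of the slices $S$ in direction $1$ are such that $a+S$ meets $R$, and one of these has $a+S\subseteq E$. Thus $E$ contains a non-empty set $\{u\in R\mid u_{1}=h\}$. In the same way, $F$ contains a non-empty set $\{u\in R\mid u_{2}=h'\}$. These two sets intersect, a contradiction.

(2) Some slice $S'$ not parallel to $S$ has $a+S'\subseteq E$. Hence $a+S$ meets $E$, so it is not contained in $F$.

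(3) If not, then in each direction more than half of the sets $a+S$ miss $G$. Each of these lies in $E$ or in $F$. Any two of them in different directions intersect, so either they all lie in $E$ or they all lie in $F$. Hence $a\in E'\cup F'$, a contradiction.
\end{proof}

\subsection{Nets}

A set of sites is \textbf{$s$-separated} if its distinct elements are at distance greater than $s$. It is an \textbf{$s$-net} if, in addition, every site is within distance $s$ of it. Nets are exactly the maximal separated sets, so every $s$-separated set extends to an $s$-net. The next lemma is standard; for other uses of nets in connection with strong irreducibility see \cite{Zucker}.

\begin{lem}\label{lem:nets}
Let $P^{x},P^{y}$ be $s$-nets and suppose that $\dist(E,F)>3s$. Then there is an $s$-net $P$ with $P\cap E\subseteq P^{x}$ and $P\cap F\subseteq P^{y}$.
\end{lem}

\begin{proof}
The set $\{p\in P^{x}\mid\dist(p,E)\leq s\}\cup\{p\in P^{y}\mid\dist(p,F)\leq s\}$ is $s$-separated. Extend it to an $s$-net $P$. Given $p\in P\cap E$, choose $q\in P^{x}$ with $\|p-q\|\leq s$. Then $q\in P$, so $p=q\in P^x$. The argument for $F$ is the same.
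\end{proof}

\section{Main construction}\label{sec:construction}

\subsection{Parameters}

Set
\[
M=3\cdot6^{d},\qquad A=\{0,1,\ldots,2M\},\qquad r_{k}=(6M)^{k}\quad(k\geq0).
\]
List the non-zero elements of $\Z^{d}$ as $v_{1},v_{2},\ldots$ in order of non-decreasing norm. Then $\|v_{k}\|\leq k\leq r_{k}$.

\subsection{Certificates}

A \textbf{witness} is an ordered pair $w=(w^{0},w^{1})$ of distinct sites, called its \textbf{ends}. For $t\in\Z^d$ we write $w+t=(w^{0}+t,w^{1}+t)$. A \textbf{certificate of depth $N\geq 1$} consists of sets of witnesses $W_{0},\ldots,W_{N}$ together with the following data for each $1\leq k\leq N$.
\begin{itemize}
\item An $(r_{k}/3)$-net $P_{k}$. The witnesses $(p,p+v_{k})$ with $p\in P_{k}$ are the \textbf{$k$-roots}. There are no $0$-roots.
\item For each $w\in W_{k}$, an $r_{k}$-slice $S_{k}(w)$ and a vector $t_{k}(w)\in S_{k}(w)$. The witness $w+t_{k}(w)$ is the \textbf{child} of $w$.
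\end{itemize}
With the convention $W_{N+1}=\emptyset$, we require:
\begin{itemize}
\item[(C1)] \textbf{Descent.} For $0\leq k\leq N$, the set $W_{k}$ consists of the $k$-roots and the children of the members of $W_{k+1}$.
\item[(C2)] \textbf{Separation.} For $1\leq k\leq N$, if distinct $w,\tilde{w}\in W_{k}$ have parallel slices, then for each $e\in\{0,1\}$,
\[
\|w^{e}-\tilde{w}^{e}\|\leq r_{k}\quad\Longrightarrow\quad\dist\bigl(w^{e}+S_{k}(w),\ \tilde{w}^{e}+S_{k}(\tilde{w})\bigr)>r_{k-1}.
\]
\end{itemize}
Note that (C2) at level $k$ involves the slices $S_k(w)$ but not the vectors $t_{k}(w)$.

\subsection{Bounded congestion}

The next lemma uses only (C1) at level $k$ and, if $k<N$, (C2) at level $k+1$. It therefore also applies while a certificate is being built from the top level down, as soon as $W_k$ has been defined.

\begin{lem}\label{lem:congestion}
For $0\leq k\leq N$, $e\in\{0,1\}$ and $a\in\Z^{d}$, at most $M$ witnesses $w\in W_{k}$ satisfy $\|w^{e}-a\|\leq r_{k}$.
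\end{lem}

\begin{proof}
A cube of side $2r_{k}$ is a union of $2^{d}$ cubes of side $r_{k}$. So it suffices to show, for a cube $D$ of side $r_{k}$, that at most $3\cdot3^{d}$ witnesses $w\in W_{k}$ have $w^{e}\in D$.

At most $3^{d}$ of them are $k$-roots, because $D$ is a union of $3^{d}$ cubes of side $r_{k}/3$. For each of the others, choose a parent in $W_{k+1}$. The $e$-th ends of these parents lie in a cube of side $r_{k}+2r_{k+1}$, which is covered by $3^{d}$ cubes of side $r_{k+1}$. Two parents whose $e$-th ends lie in the same one of these cubes cannot have parallel slices, since by (C2) the $e$-th ends of their children would be more than $r_{k}$ apart. Hence there are at most $2\cdot3^{d}$ parents.
\end{proof}

\subsection{Definition of the subshift}

A configuration $x\in A^{\Z^{d}}$ is \textbf{compatible} with a certificate if $x_{w^{0}}\neq x_{w^{1}}$ for every $w\in W_{0}$. Let
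\[
X_{N}=\{x\in A^{\Z^{d}}\mid x\text{ is compatible with some certificate of depth }N\},\qquad X=\bigcap_{N\geq1}X_{N}.
\]

\begin{lem}\label{lem:closed}
Each $X_{N}$ is closed and shift invariant, and $X_{N+1}\subseteq X_{N}$.
\end{lem}

\begin{proof}
Every witness in a certificate of depth $N$ has the form $(a,a+v_{n})$ with $n\leq N$. Record at each site $a$ which nets contain $a$, which sets $W_{k}$ contain each $(a,a+v_{n})$, and the corresponding slices and vectors. This encodes the certificate as a configuration over a finite alphabet. The net property, (C1), (C2) and compatibility are shift-invariant conditions that can be checked in windows of bounded size. So the compatible pairs (configuration, certificate) form a compact shift-invariant set, and $X_{N}$ is its projection.

Given a certificate of depth $N+1$, discard level $N+1$ and shrink $W_{N},\ldots,W_{0}$ in turn so that (C1) holds. This preserves (C2) and compatibility, so $X_{N+1}\subseteq X_{N}$.
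\end{proof}

\begin{lem}\label{lem:free}
$X$ is free.
\end{lem}

\begin{proof}
Let $x\in X$ and $n\geq1$, and take a certificate of depth $n$ compatible with $x$. Starting from any $n$-root and passing to the child $n$ times, we reach a witness $(a,a+v_{n})\in W_{0}$. Then $x_{a}\neq x_{a+v_{n}}$, so $x$ is not fixed by $v_{n}$.
\end{proof}

\section{Strong irreducibility}\label{sec:SI}

\subsection{Reduction to finite depth}

\begin{prop}\label{prop:finite}
Each $X_{N}$ is non-empty and strongly irreducible with gap $1$.
\end{prop}

This implies Theorem \ref{thm:main}, and hence Theorem \ref{thm:hochman}. Indeed, $X$ is a free subshift by Lemmas \ref{lem:closed} and \ref{lem:free}, and it is non-empty by compactness. Given $x,y\in X$ and sets with $\dist(E,F)>1$, choose for each $N$ a point of $X_{N}$ that agrees with $x$ on $E$ and with $y$ on $F$. An accumulation point of this sequence has the same restrictions and lies in every $X_{N}$, hence in $X$.

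It remains to prove the proposition.

\subsection{Proof setup}

Let $x,y\in X_{N}$, and fix compatible certificates for them, whose parts we mark with superscripts $x$ and $y$. Suppose that $\dist(E,F)>1$. Put $E_{0}=E$, $F_{0}=F$ and
\[
E_{k}=\maj_{r_{k}}(E_{k-1}),\qquad F_{k}=\maj_{r_{k}}(F_{k-1})\qquad(1\leq k\leq N),
\]
and let $G_{k}=\Z^{d}\setminus(E_{k}\cup F_{k})$. By induction, Lemma \ref{lem:majority} applies at every step, and $\dist(E_{k},F_{k})>r_{k}$.

Call a witness $w$ \textbf{$k$-good} if it is of one of the following three mutually exclusive types.
\begin{itemize}
\item \textbf{Type $x$:} both ends of $w$ lie in $E_{k}$, and $w\in W_{k}^{x}$.
\item \textbf{Type $y$:} both ends of $w$ lie in $F_{k}$, and $w\in W_{k}^{y}$.
\item \textbf{Loose:} at least one end of $w$ lies in $G_{k}$.
\end{itemize}
We shall build a certificate in which every member of every $W_{k}$ is $k$-good, and then fill in the symbols.

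\subsection{Performing the gluing}

\subsubsection*{Step A: Roots}

For $1\leq k\leq N$, Lemma \ref{lem:nets} provides an $(r_{k}/3)$-net $P_{k}$ with $P_{k}\cap E_{k}\subseteq P_{k}^{x}$ and $P_{k}\cap F_{k}\subseteq P_{k}^{y}$. Every $k$-root $(p,p+v_{k})$ is then $k$-good. Indeed, if it is not loose then, since $\|v_{k}\|\leq r_{k}<\dist(E_{k},F_{k})$, its ends both lie in $E_{k}$ or both lie in $F_{k}$. In the first case $p\in P_{k}^{x}$, so the root has type $x$. In the second it has type $y$.

In particular, the set $W_{N}$ of $N$-roots consists of $N$-good witnesses. For $k=N,\ldots,1$ in turn we now carry out Steps B and C, assuming that $W_{k}$ has been defined and consists of $k$-good witnesses.

\subsubsection*{Step B: Slices}

Give each $w\in W_k$ of type $x$ its old slice $S_{k}^{x}(w)$, and each $w\in W_k$ of type $y$ its old slice $S_{k}^{y}(w)$. Two such witnesses of the same type satisfy (C2), because they did so in the old certificate. For one of each type (C2) is vacuous, because $\dist(E_{k},F_{k})>r_{k}$.

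Now enumerate the loose witnesses in $W_k$ and treat them one at a time. A loose witness $w$ has an end $a\in G_{k}$. By Lemma \ref{lem:majority}(3), there are more than $r_{k}$ parallel $r_k$-slices $S$ such that $a+S$ meets $G_{k-1}$. Call these the candidates. By Lemma \ref{lem:congestion}, there are at most $2M$ pairs $(\tilde{w},e)\in W_{k}\times\{0,1\}$ with $\|w^{e}-\tilde{w}^{e}\|\leq r_{k}$. For each such pair in which $\tilde{w}$ already has a slice, (C2) rules out at most $2r_{k-1}+1\leq3r_{k-1}$ candidates. So at most $6Mr_{k-1}=r_{k}$ candidates are ruled out in all, and we let $S_{k}(w)$ be one that remains.

At the end of this process (C2) holds at level $k$.

\subsubsection*{Step C: Children}

Let $w\in W_{k}$ and $S=S_{k}(w)$.
\begin{itemize}
\item If $w^{0}+S$ or $w^{1}+S$ meets $G_{k-1}$, choose $t_{k}(w)\in S$ so that the child of $w$ has an end in $G_{k-1}$. By Step B, this case includes every loose $w$.
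\item Otherwise $w$ has type $x$ or $y$, say $x$. By Lemma \ref{lem:majority}(2), both $w^{0}+S$ and $w^{1}+S$ are contained in $E_{k-1}$. Set $t_{k}(w)=t_{k}^{x}(w)$, which lies in $S=S_k^x(w)$. The child then belongs to $W_{k-1}^{x}$ and has both ends in $E_{k-1}$.
\end{itemize}
In both cases the child is $(k-1)$-good. Define $W_{k-1}$ by (C1). Using Step A for the roots, we see that all its members are $(k-1)$-good, so the induction continues. When it ends we have a certificate of depth $N$.

\subsubsection*{Step D: Symbols}

Let $z$ equal $x$ on $E$ and $y$ on $F$. A witness in $W_{0}$ of type $x$ or $y$ already has different symbols at its ends, since $x$ and $y$ are compatible with their certificates. Every other witness in $W_{0}$ has an end in $G_{0}$.

Regard the members of $W_{0}$ as the edges of a graph on $\Z^{d}$. This graph has no loops, and by Lemma \ref{lem:congestion} its degrees are at most $2M<|A|$. Go through the sites of $G_{0}$ one at a time, giving each a symbol different from those already assigned to its neighbors in the graph. The resulting configuration $z$ is compatible with the new certificate, so $z\in X_{N}$. Thus $X_{N}$ is strongly irreducible with gap $1$.

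\subsection{Non-emptiness}

Run the same construction with $E=F=\emptyset$, taking arbitrary nets in Step A. Then $G_{k}=\Z^{d}$ for all $k$, so every witness is loose and $x,y$ are never referred to. The construction therefore produces a point of $X_{N}$ without any being given. This completes the proof of Proposition \ref{prop:finite}. \qed

\section{Concluding remarks and problems}\label{sec:remarks}

The assumption $d\geq2$ is used only to provide two directions of slices that cross each other, in Lemma \ref{lem:majority}. By the theorem of Bertrand and Weiss, nothing can replace this when $d=1$.

The same lemma needs only that no site of $E$ is equal to, or a nearest neighbor of, a site of $F$. So $X$ has gap $1$ in the Euclidean metric too. Hochman \cite{Hochman} suggested that there may be examples with gap $1$ and two symbols. Our alphabet has $6^{d+1}+1$ symbols, which leaves the following.

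\begin{problem}
Is there a non-empty free subshift of $\{0,1\}^{\Z^{2}}$ that is strongly irreducible with gap~$1$?
\end{problem}

Finally, the proof of Lemma \ref{lem:closed} shows that each $X_{N}$ is sofic, but it does not show this for their intersection. Thus it does not settle the questions, also listed in \cite{Hochman}, of whether periodic points must exist in SI sofic shifts over $\Z^{2}$ or in SI shifts of finite type over $\Z^{3}$.

\end{document}
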